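# Time-nonlocal heat equations in moving domains: arbitrary kernels, a sharp solvability criterion, and a Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of classical solutions of $\partial_t^\Phi u=\frac12\Delta u$ in moving domains, in every dimension and for every driftless Bernstein function $\Phi$ with infinite Lévy measure. The domains need be neither smooth nor monotone. On a half-line, under a mild condition on the kernel, we characterize the continuous boundaries for which the problem is solvable. For the Caputo derivative this gives an iterated-logarithm threshold with its exact constant. These results extend the well-posedness statement of Ascione, Patie and Toaldo. They also correct it: the killed density proposed there as the solution does not solve the equation when the boundary moves. Finally, we prove global well-posedness, for Lipschitz data, of the Stefan problem posed by those authors.

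## 1. Introduction

Throughout, $\nu$ is a measure on $(0,\infty)$ with
$$\int(1\wedge r)\,\nu(dr)<\infty,\qquad \nu(0,\infty)=\infty. \tag{1}$$
Put $k(t)=\nu(t,\infty)$, $\Phi(\lambda)=\int(1-e^{-\lambda r})\nu(dr)$, and
$$Ju(t,x)=\int_0^tk(t-r)\big(u(r,x)-u(0,x)\big)dr,\qquad \partial_t^\Phi u=\partial_tJu .$$
The Caputo derivative is the case $\Phi(\lambda)=\lambda^\alpha$, $0<\alpha<1$.

Let $\sigma$ be the subordinator with Laplace exponent $\Phi$, and let $L(t)=\inf\{s\ge0:\sigma_s\ge t\}$ be its continuous inverse. Let $B$ be an independent Brownian motion started at $0$, with semigroup $P_s$. The model problem is
$$\partial_t^\Phi u=\tfrac12\partial_x^2u\ \ (t>0,\ x<\varphi(t)),\qquad u=0\ \ (x\ge\varphi(t)),\qquad u(0,\cdot)=f. \tag{P}$$

### Previous results

Ascione, Patie and Toaldo [APT, Theorem 5.1] state that (P) has a classical solution under the following assumptions, in addition to (1):

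* $\nu$ satisfies Orey's condition, and $\Phi$ has a sublinear holomorphic extension to a sector of half-angle greater than $\pi/2$;
* $\varphi$ is locally Lipschitz, and is $C^1$ with $\varphi'>0$ until it possibly becomes constant;
* $f\in C_c(-\infty,\varphi(0))$ is Dini continuous.

Their proposed solution is the density of the delayed Brownian motion $B_{L(t)}$, given initial density $f$ and killed at $\varphi$. To place it in their uniqueness class they need two more integrability conditions [APT, Corollary 5.8]. They leave the associated Stefan problem for future work.

Kubica, Rybka and Ryszewska [KRR] constructed weak solutions for the Caputo derivative on a growing interval with $t^{1-\alpha}\varphi'$ continuous. Del Teso, Quirós and Rossi [TQR] give a comparison principle for the Caputo equation in open space-time sets. For fixed domains see [MNV, HKT, DTZ]. From the last two papers we take the idea of viewing $-\partial_t^\Phi$ as the generator of a decreasing time coordinate. I know of no result on classical solvability in moving domains beyond [APT].

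### New results

Fix $T<\infty$ and put $H=(-\infty,T)\times\mathbb R^d$. Solutions and data are extended to $t<0$ by their values at $t=0$. By uniqueness, solutions for different $T$ agree, so the results are global in time.

Let $\Omega\subset(0,T)\times\mathbb R^d$ be open. Complements and boundaries are taken in $H$. A function $u\in C(H)$, independent of $t$ for $t\le0$, is *caloric* in $\Omega$ if, within $\Omega$,

* $u$ is $C^2$ in $x$ for each $t$, and $Ju$ is $C^1$ in $t$ for each $x$;
* $\partial_t^\Phi u=\frac12\Delta u$ at every point.

A *classical solution* with data $g$ is a bounded caloric function equal to $g$ on $\Omega^c$. Every solution in the sense of [APT] is a classical solution.

The natural length scale, distance and process are
$$\rho(r)=\Phi(1/r)^{-1/2},\qquad \|(t,x)\|=\rho(|t|)+|x|,\qquad Z_s=(-\sigma_s,B_s),$$
with $\rho(0)=0$. Since $\rho(r)^2/r$ is nonincreasing, $\rho$ is subadditive, and $\|z-z'\|$ is a metric. For $z=(t,x)$ put
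$$\tau_z=\inf\{s\ge0:z+Z_s\notin\Omega\}\le L(t).$$

A bounded function is *Dini* if it has a bounded nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(h)\,dh/h<\infty$. On $H$ this refers to the metric above.

Call $\Omega^c$ *thick* if there are $\Lambda,\theta,r_0>0$ such that, for all $(t,x)\in\partial\Omega$ and $0<r\le r_0$,
$$\big|\{y:\ |y-x|\le\Lambda\rho(r),\ \ [t-r,t]\times\{y\}\subset\Omega^c\}\big|\ge\theta\rho(r)^d. \tag{2}$$
For example, (2) holds for any growing family of domains with a uniform exterior cone condition, with no regularity in time.

**Theorem 1.** *Assume only (1). Let $d\ge1$, let $\Omega^c$ be thick, and let $g$ be Dini on $\Omega^c$. Then*
$$u(z)=\mathbb E\,g(z+Z_{\tau_z})$$
*is the unique classical solution with data $g$. It is Dini on $H$, and $D_x^2u$ and $\partial_t^\Phi u$ are jointly continuous in $\Omega$.*

For (P) we take $\Omega=\{0<t<T,\ x<\varphi(t)\}$, and $f$ always vanishes on $[\varphi(0),\infty)$. The formula becomes
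$$u(t,x)=\mathbb E\big[f(x+B_{L(t)});\ \ x+B_s<\varphi(t-\sigma_s)\text{ for all }0\le s<L(t)\big]. \tag{3}$$
If $f(-\infty)=0$, then $u\to0$ as $x\to-\infty$, uniformly in $t<T$. Indeed $|u(t,x)|\le\mathbb E\sup_{s\le L(T)}|f(x+B_s)|$.

**Corollary 2.** *Assume only (1). Let $f$ be Dini, and let $\varphi$ be lower semicontinuous with*
$$\varphi(t')-\varphi(t)\le C\rho(t-t')\qquad(0\le t'\le t<T). \tag{4}$$
*Then (3) is the unique classical solution of (P). If $\varphi$ is nondecreasing and $f\in C_c(-\infty,\varphi(0))$, then also $\partial_t^\Phi u(\cdot,x)$ is integrable on $\{t:(t,x)\in\Omega\}$ for every $x$.*

Condition (4) holds for every nondecreasing $\varphi$. It also holds for every $\frac12$-Hölder $\varphi$, since $\rho(r)\ge c\sqrt r$ on $[0,T]$. So the existence, regularity and uniqueness asserted in [APT] hold without Orey's condition, holomorphy, differentiability of $\varphi$, or the extra integrability conditions. For instance, $\Phi(\lambda)=\log(1+\lambda)$ and purely atomic $\nu$ are allowed.

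For a continuous $\varphi$, call $t_0\in(0,T)$ *regular* if almost surely
$$B_s\ge\varphi(t_0-\sigma_s)-\varphi(t_0)\quad\text{for arbitrarily small }s>0 .$$

**Theorem 3.** *Suppose $\nu$ has a density of locally bounded variation on $(0,\infty)$. Let $\varphi\in C[0,T]$ be arbitrary, and let $f$ be bounded and continuous.*

*(a) If every $t_0\in(0,T)$ is regular, then (3) is the unique classical solution of (P).*

*(b) If some $t_0$ is not regular, and $f\ge0$, $f\not\equiv0$, then (P) has no classical solution.*

*(c) Let $\Phi(\lambda)=\lambda^\alpha$ and $\gamma=\alpha/2$. Put*
$$\ell(r)=r^{\gamma}\Big(\log\log\frac1r\Big)^{1-\gamma},\qquad c_\alpha=\frac1{\sqrt2\,\gamma^\gamma(1-\gamma)^{1-\gamma}} .$$
*Then $t_0$ is regular if $\limsup_{r\downarrow0}\big(\varphi(t_0-r)-\varphi(t_0)\big)/\ell(r)<c_\alpha$. It is not regular if the corresponding $\liminf$ exceeds $c_\alpha$.*

Thus the Hölder exponent $\alpha/2$ allowed by (4) is optimal: $\varphi(t)=|t-t_0|^\beta$ fails for every $\beta<\alpha/2$. Setting $\alpha=1$ in (c) gives Petrovskii's classical threshold $\sqrt{2r\log\log(1/r)}$ [Pe].

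Theorem 3 covers all kernels in [APT]. Under their sector condition, [ABHN, Theorem 2.6.1] applied to $\Phi(\lambda)/\lambda^2$ shows that $\int_0^tk$ is real analytic for $t>0$.

The next result shows that (3) cannot be replaced by the representation in [APT]. Let $\varphi$ be continuous and nondecreasing. Let $p(t,\cdot)$ be the density of $B_{L(t)}$, and put
$$\mathcal T_y=\inf\{t:y+B_{L(t)}\ge\varphi(t)\},\qquad \mu(dw)=\int f(y)\,\mathbb P(\mathcal T_y\in dw)\,dy .$$
The solution proposed in [APT, Theorems 4.2 and 5.1] is
$$q(t,x)=\int p(t,x-y)f(y)\,dy-\int_0^tp\big(t-w,x-\varphi(w)\big)\mu(dw),\qquad q(0,\cdot)=f. \tag{5}$$

**Theorem 4.** *Let $f\in C_c(-\infty,\varphi(0))$ be Dini. For every $\psi\in C_c^\infty((0,\infty)\times\mathbb R)$,*
$$\big\langle\partial_t^\Phi q-\tfrac12\partial_x^2q,\ \psi\big\rangle=-\int\mu(dw)\int_0^\infty k(r)\,\psi(w+r,\varphi(w))\,dr. \tag{6}$$
*If $\varphi$ is strictly increasing near $0$, and $f\ge0$, $f\not\equiv0$, then $q$ does not solve (P).*

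Hence the representation in [APT, Theorems 1.1 and 5.1] fails for every nonconstant boundary admitted there. Their existence proof rests on that representation. Our existence and uniqueness proofs use no result of [APT].

Finally we solve the Stefan problem [APT, (1.4)] for a general kernel. Other fractional Stefan laws appear in the literature and are not treated here.

**Theorem 5.** *Assume only (1). Let $f\ge0$ be bounded, $M$-Lipschitz, and zero on $[b,\infty)$. There is exactly one pair $(\varphi,u)$ such that $\varphi\in C[0,\infty)\cap C^1(0,\infty)$, $u$ is a classical solution of (P) for every $T$, and*
$$\varphi(0)=b,\qquad\varphi'(t)=-\partial_x^-u(t,\varphi(t))\quad(t>0),$$
*where $\partial_x^-$ is the left derivative. Moreover $0\le\varphi'\le M$.*

## 2. Preliminaries and uniqueness

Put
$$Av(t,x)=\int\big(v(t,x)-v(t-r,x)\big)\nu(dr),\qquad \mathcal L=A-\tfrac12\Delta .$$
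Then $-\mathcal L$ is the generator of $Z$. The integral converges if $v$ is bounded and Lipschitz in $t$.

For merely bounded $v$, define $Av$ as a distribution through the adjoint
$$A^*\psi(t,x)=\int\big(\psi(t,x)-\psi(t+r,x)\big)\nu(dr)=-\int_0^\infty k(r)\,\partial_t\psi(t+r,x)\,dr .$$
For a test function $\psi$, the first expression shows that $A^*\psi\in L^1$ and $\int A^*\psi\,dt=0$. The second then gives
$$Av=\partial_tJv\quad\text{in distributions, if $v$ is independent of $t$ for }t\le0. \tag{7}$$
The same holds for functions of $t$ alone. The operator $A$ commutes with mollification. We use mollifiers supported in $\{0<t<\varepsilon,\ |x|<\varepsilon\}$, so that only past values enter.

We need two Gaussian estimates. For bounded $F$ on $\mathbb R^d$ with modulus of continuity $\omega$,
$$\|\partial_iP_sF\|_\infty\le s^{-1/2}\|F\|_\infty,\qquad \|D^2P_sF\|_\infty\le m(s):=\frac1s\,\mathbb E\big[(d+|B_1|^2)\,\omega(\sqrt s|B_1|)\big]. \tag{8}$$
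The second uses that derivatives of the Gaussian kernel have integral zero. If $\omega$ is a Dini modulus, then $\int_0^1\omega(y\sqrt s)\,ds/s=2\int_0^y\omega(h)\,dh/h\le C(1+y)$. Hence
$$\int_0^\infty e^{-cs}m(s)\,ds<\infty\qquad(c>0). \tag{9}$$

**Lemma 6 (maximum principle).** *Let $\Omega$ be any open subset of $(0,T)\times\mathbb R^d$. If $v$ is caloric in $\Omega$ and bounded above, then $\sup_Hv=\sup_{\Omega^c}v$.*

*Proof.* Subtracting a constant, suppose that $v\le0$ on $\Omega^c$ but $v>0$ somewhere. Choose $\lambda$ with $\Phi(\lambda)=1$ and put
$$W=e^{\lambda t}\sum_i\cosh x_i+(T-t)^{-1}.$$
Since $Ae^{\lambda t}=e^{\lambda t}$ and $(T-t)^{-1}$ is increasing, $\mathcal LW>0$. For small $\varepsilon>0$, the function $v-\varepsilon W$ attains a positive maximum over $H$ at some $(t_0,x_0)\in\Omega$. Its Laplacian there is nonpositive.

Let $w(t)=(v-\varepsilon W)(t,x_0)$ on $(-\infty,t_1]$, where $t_0<t_1<T$. This function is bounded and uniformly continuous. By (7), $Aw$ is continuous near $t_0$. We show that $Aw(t_0)\ge0$ by mollifying, as in the appendix of [APT].

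Let $\psi(t)=1-e^{-(t-t_0)^2}$ and $\delta>0$, and let $w_n$ be mollifications of $w-\delta\psi$. They converge uniformly, so they attain their maxima at points $t_n\to t_0$. The definition of $A$ gives $Aw_n(t_n)\ge0$. Also $Aw_n\to Aw-\delta A\psi$ uniformly near $t_0$. Letting $n\to\infty$ and then $\delta\to0$ gives $Aw(t_0)\ge0$.

Thus $0\le\mathcal L(v-\varepsilon W)=-\varepsilon\mathcal LW<0$ at $(t_0,x_0)$, a contradiction. ∎

This proves uniqueness in Theorem 1, Corollary 2 and Theorem 3.

## 3. Interior regularity

Call a bounded function $u$ *$Z$-harmonic* in $\Omega$ if $u(z)=\mathbb Eu(z+Z_S)$ for every $z$ and every stopping time $S\le\tau_z$. By the strong Markov property, $\mathbb Eg(z+Z_{\tau_z})$ is $Z$-harmonic.

In the next lemma we differentiate only the Gaussian kernel. This is why no smoothness of the law of $\sigma_s$ is needed.

**Lemma 7.** *Let $u\in C_b(H)$ be independent of $t$ for $t\le0$ and $Z$-harmonic in $\Omega$. Then $\mathcal Lu=0$ in $\mathcal D'(\Omega)$. Suppose in addition that either*

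*(i) $u$ is Dini in $x$, uniformly in $t$; or*

*(ii) $d=1$ and $\nu$ has a density $n$ of locally bounded variation.*

*Then $u$ is caloric in $\Omega$, and $D_x^2u$ and $\partial_t^\Phi u$ are jointly continuous there.*

*Proof.* Let $u_\varepsilon$ be the mollifications of $u$. Let $z$ have Euclidean distance more than $3\varepsilon$ from $\Omega^c$, and let $S$ be the exit time of $Z$ from the Euclidean ball of radius $\varepsilon$. Translation invariance gives $u_\varepsilon(z)=\mathbb Eu_\varepsilon(z+Z_{s\wedge S})$. Dynkin's formula and $s\downarrow0$ give $\mathcal Lu_\varepsilon(z)=0$. This proves the first claim.

*Localization.* Fix $(t_0,x_0)\in\Omega$ and an open box $I\times V$ containing it, with compact closure in $\Omega$. Let $\chi(t,x)=\eta(t)\zeta(x)\in C_c^\infty(I\times V)$, where $\eta=1$ near $t_0$ and $\zeta=1$ near $x_0$. The resolvent of $Z$ is
$$\mathcal GF(t,x)=\int_0^\infty e^{-s}\,\mathbb E\,P_s[F(t-\sigma_s,\cdot)](x)\,ds .$$
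It inverts $1+\mathcal L$ on smooth functions that are bounded together with their derivatives. Compute $(1+\mathcal L)(\chi u_\varepsilon)$ by the product rule, apply $\mathcal G$, and let $\varepsilon\to0$ using (8). The result is
$$\chi u=\mathcal GF-\operatorname{div}\mathcal G(u\nabla\chi), \tag{10}$$
where
$$F=\big(\chi+\tfrac12\Delta\chi\big)u+\zeta(x)\int\big(\eta(t)-\eta(t-r)\big)u(t-r,x)\,\nu(dr). \tag{11}$$
Since $|\eta(t)-\eta(t-r)|\le C(1\wedge r)$, the function $F$ is bounded and continuous.

The field $u\nabla\chi$ vanishes for all $t$ when $x$ is near $x_0$. Outside a fixed ball about the origin, each spatial derivative of the Gaussian kernel has $L^1$ norm bounded uniformly in $s$. So near $x_0$ the last term of (10) has jointly continuous $x$-derivatives of all orders. It remains to treat $\mathcal GF$.

*Case (i).* By (11), $F$ is Dini in $x$, uniformly in $t$. By (8), (9) and dominated convergence, $D_x^2\mathcal GF$ exists and is jointly continuous.

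*Case (ii).* By (8) and (10), applied around every point, $\partial_xu$ exists and is continuous in $\Omega$. Choose $\eta_1\in C_c^\infty(I)$ equal to $1$ on a $\delta$-neighbourhood of $\operatorname{supp}\eta$. Write $u=\eta_1u+w$, and split $F=F_1+F_2$ accordingly in (11).

The function $F_1$ is uniformly Lipschitz in $x$, so the argument of case (i) applies to it. Since $w$ vanishes at times within $\delta$ of $\operatorname{supp}\eta$,
$$F_2(t,x)=\chi(t,x)\Big(\int_\delta^Tw(t-r,x)\,n(r)\,dr+k(T)\,u(0,x)\Big).$$
The function $n1_{[\delta,T]}$ has bounded variation. Hence $F_2$, and with it $v=\mathcal GF_2$, is uniformly Lipschitz in $t$. So $Av$ is continuous. The distributional identity $\frac12\partial_x^2v=v+Av-F_2$ now shows that $\partial_x^2v$ exists and is jointly continuous.

*The time derivative.* In both cases $D_x^2u$ is continuous in $\Omega$. By (7), the continuous function $Ju$ has distributional time derivative $\frac12\Delta u$ there. This derivative is continuous, so it is a classical derivative. ∎

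## 4. Proofs of Theorem 1 and Corollary 2

Markov's inequality applied to $1-e^{-\sigma_s/r}$ and to $e^{-\sigma_s/r}$, with $\rho(r)=R$, gives
$$\mathbb P(\rho(\sigma_s)>R)\le 2s/R^2,\qquad \mathbb P(\rho(\sigma_s)\le R)\le e^{1-s/R^2}. \tag{12}$$
Integrating the first bound and using Brownian scaling, we get
$$\mathbb E\sup_{s'\le s}\|Z_{s'}\|\le C_0\sqrt s. \tag{13}$$

**Lemma 8.** *If $\Omega^c$ is thick, there are $C,\beta>0$ such that, for $z_0\in\partial\Omega$ and $\|z-z_0\|\le h\le1$,*
$$\mathbb P\big(\|z+Z_{\tau_z}-z_0\|>\sqrt h\big)\le Ch^\beta .$$

*Proof.* We first show that there is $p_0\in(0,1)$ such that
$$\mathbb P\big(z'+Z_{R^2/32}\notin\Omega\big)\ge p_0\quad\text{whenever }R\le\rho(r_0),\ \ \|z'-z_0\|\le R/10. \tag{14}$$
Write $z'=(t',x')$, $z_0=(t_0,x_0)$, $R=\rho(r)$ and $s=R^2/32$. By (12), the event $R/10<\rho(\sigma_s)\le R/2$ has probability at least $1/2$. On this event $t'-\sigma_s\in[t_0-r,t_0]$, because $\rho$ is increasing and subadditive. Independently, $x'+B_s$ has density at least $cR^{-d}$ on $\{|y-x_0|\le\Lambda R\}$. So (2) gives (14).

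We iterate (14) over scales. For a constant $K\ge2$ chosen below, put $R_n=hK^n$, $s_0=0$ and $s_n=s_{n-1}+R_n^2/32$. Then $s_n\le R_n^2$. Set
$$a_n=\mathbb P(\tau_z>s_n),\qquad b_n=R_n^{-1}\,\mathbb E\big[\|z+Z_{s_n}-z_0\|;\ \tau_z>s_n\big],$$
so that $a_0,b_0\le1$. Suppose $R_{n+1}\le\rho(r_0)$. The Markov property at $s_n$, together with (14), Markov's inequality and (13), gives
$$a_{n+1}\le(1-p_0)a_n+\frac{10}Kb_n,\qquad b_{n+1}\le C_0a_n+\frac1Kb_n .$$
Take $\kappa=p_0/(2C_0)$, and then $K$ so large that $(10+\kappa)/K\le(1-p_0/2)\kappa$. Then
$$a_{n+1}+\kappa b_{n+1}\le(1-p_0/2)(a_n+\kappa b_n).$$
Hence, for some $\beta_0>0$, we have $\mathbb P(\tau_z>R^2)\le C(h/R)^{\beta_0}$ whenever $h\le R\le\rho(r_0)$.

We may assume that $h$ is small. Taking $R=h^{3/4}$ and using (13), the probability in the lemma is at most
$$\mathbb P(\tau_z>h^{3/2})+h^{-1/2}\big(h+C_0h^{3/4}\big)\le Ch^{\beta}.\qquad∎$$

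**Proof of Theorem 1.** Let $\omega$ be a Dini modulus of $g$. By Lemma 8,
$$|u(z)-g(z_0)|\le\omega(\sqrt h)+C\|g\|_\infty h^\beta\qquad(z_0\in\partial\Omega,\ \|z-z_0\|\le h\le1).$$
We claim that for all $z,z'\in H$ with $\|z-z'\|\le h\le1$,
$$|u(z)-u(z')|\le2\omega(\sqrt h)+C\|g\|_\infty h^\beta. \tag{15}$$

This is clear if both points lie in $\Omega^c$. If exactly one does, the segment joining them contains a point of $\partial\Omega$ within distance $h$ of both, and (15) follows.

In general put $S=\tau_z\wedge\tau_{z'}$. Then
$$u(z)-u(z')=\mathbb E\big[u(z+Z_S)-u(z'+Z_S)\big].$$
The two points on the right are within distance $h$, and at least one lies in $\Omega^c$. This proves (15).

The right side of (15) is again a Dini modulus, so Lemma 7(i) applies. Uniqueness is Lemma 6. ∎

**Proof of Corollary 2.** Condition (2) is trivial at $t=0$. If $t>0$ and $x\ge\varphi(t)$, then (4) gives $[t-r,t]\times\{y\}\subset\Omega^c$ for every $y\ge x+C\rho(r)$. So $\Omega^c$ is thick.

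The data are $g=f$ for $t\le0$ and $g=0$ on the rest of $\Omega^c$. Let $\omega$ be a Dini modulus of $f$. If $t\le0<t'$ and $x'\ge\varphi(t')$, then by (4)
$$|f(x)|\le\omega\big((\varphi(0)-x)^+\big)\le\omega\big(|x-x'|+C\rho(t'-t)\big).$$
So $g$ is Dini, and Theorem 1 applies.

For the integrability claim, we may assume $f\ge0$ by linearity. Let $\tilde u(t,x)=\mathbb EP_{L(t)}f(x)$ be the solution on the whole line, and put
$$w(z)=\tilde u(z)-u(z)=\mathbb E\big[f(x+B_{L(t)});\ \tau_z<L(t)\big].$$
The function $w$ is $Z$-harmonic in $\Omega$. Also $\mathbb Ew(z+Z_S)\le w(z)$ for every $z$ and every finite stopping time $S$. Indeed, the left side counts only those paths that visit $\Omega^c$ during $[S,L(t))$.

The same inequality holds for $Q_hw(t,x):=\mathbb Ew(t-\sigma_h,x)$, which is an average of translates of $w$. Taking $S=\tau_z$, we obtain
$$w-Q_hw\le\sup_{\Omega^c}(w-Q_hw).$$
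For $t\le0$ the difference vanishes. If $t>0$ and $x\ge\varphi(t)$, monotonicity of $\varphi$ gives $u(t',x)=0$ for all $t'\le t$. At such points
$$w-Q_hw=\mathbb E\big[P_{L(t)}f(x)-P_{(L(t)-h)^+}f(x)\big]\le C_1h .$$
Here $C_1=\sup\{|\partial_sP_sf(x)|:s>0,\ x\ge\varphi(0)\}$ is finite because of the support of $f$.

Dividing by $h$ and letting $h\downarrow0$ gives $Aw\le C_1$ in distributions. By (8), it follows that in $\Omega$
$$\partial_t^\Phi u\ge\tfrac12\partial_x^2\tilde u-C_1\ge-\mathbb E\,m(L(t))-C_1 .$$
This lower bound is integrable on $(0,T)$, since by (9)
$$\int_0^\infty e^{-t}\,\mathbb E\,m(L(t))\,dt=\Phi(1)\int_0^\infty e^{-s\Phi(1)}m(s)\,ds<\infty .$$
On the interval $\{t:(t,x)\in\Omega\}$, the function $\partial_t^\Phi u(\cdot,x)$ is the derivative of a bounded $C^1$ function and has an integrable lower bound. It is therefore integrable. ∎

## 5. Proof of Theorem 3

We use two standard facts [Sa, Theorems 27.7 and 24.10]. Since $\nu$ is infinite and absolutely continuous, $\sigma_s$ has a density for $s>0$. Since $\nu$ is infinite and there is no drift, $\sigma_s$ has support $[0,\infty)$.

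In particular $Z_s$ has a density. So $z\mapsto\mathbb EF(z+Z_s)$ is continuous for every bounded measurable $F$.

**(a)** Define $u$ by (3). By Lemmas 6 and 7(ii), it suffices to show that $u$ is continuous on $H$.

*Interior points.* We have $|u(z)-\mathbb Eu(z+Z_s)|\le2\|f\|_\infty\mathbb P(\tau_z\le s)$. As $s\downarrow0$ this tends to zero locally uniformly in $\Omega$. So $u$ is continuous in $\Omega$.

*Initial points.* Let $(t,x)\to(0,x_0)$. Then $L(t)\to0$ and $f(x+B_{L(t)})\to f(x_0)$ almost surely. If $x_0<\varphi(0)$, the survival event in (3) eventually holds. Otherwise $f(x_0)=0$. In both cases $u(t,x)\to f(x_0)$.

*Lateral points.* Let $z_0=(t_0,\varphi(t_0))$ with $t_0>0$. For $0<\varepsilon<s$,
$$\mathbb P(\tau_z>s)\le\mathbb P\big(z+Z_{s'}\in\Omega\text{ for all }s'\in[\varepsilon,s]\big).$$
By the Markov property at time $\varepsilon$, the right side is continuous in $z$. At $z=z_0$ it tends to $0$ as $\varepsilon\downarrow0$, because $t_0$ is regular. Hence $\mathbb P(\tau_z>s)\to0$ as $z\to z_0$. For $z$ near $z_0$,
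$$|u(z)|\le\|f\|_\infty\big(\mathbb P(\tau_z>s)+\mathbb P(L(t_0/2)\le s)\big).$$
Letting $z\to z_0$ and then $s\downarrow0$ gives $u(z)\to0$.

Continuity at all other points is immediate.

**(b)** Choose a Lipschitz $f_1\in C_c(-\infty,\varphi(0))$ with $0\le f_1\le f$ and $f_1\not\equiv0$. Let $u_*$ be given by (3) with $f_1$ in place of $f$.

We first show that $u_*(t,x)>0$ for $(t,x)\in\Omega$. Choose $\varepsilon\in(0,t)$ such that $\varphi>\max\operatorname{supp}f_1+\varepsilon$ on $[0,\varepsilon]$. The event $\sigma_1\in(t-\varepsilon,t)$ has positive probability. Condition on a path of $\sigma$ in this event.

The barrier $s\mapsto\varphi(t-\sigma_s)$ is bounded below on $[0,L(t))$. It stays a positive distance above $x$ near $s=0$, and a positive distance above $\operatorname{supp}f_1$ on the nonempty interval $[1,L(t))$. So some continuous path on $[0,L(t)]$ runs from $x$ to $\{f_1>0\}$ and stays a positive distance below the barrier. Brownian motion stays uniformly close to this path with positive probability. Hence $u_*(t,x)>0$.

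Now let $t_0$ be irregular, and put $x_0=\varphi(t_0)$ and $z_0=(t_0,x_0)$. For some deterministic $s_0>0$, the event
$$E_0=\{z_0+Z_s\in\Omega\text{ for }0<s\le s_0\}$$
has positive probability. Let $E_1=\{z_0+Z_s\in\Omega\text{ for }0<s<L(t_0)\}$. By the Markov property,
$$\mathbb E\big[f_1(x_0+B_{L(t_0)});E_1\big]\ge\mathbb E\big[u_*(z_0+Z_{s_0});E_0\big]>0. \tag{16}$$

Suppose $v$ is a classical solution of (P). Then $v\ge0$ by Lemma 6. Choose Lipschitz $\varphi_n$ with $\varphi-1/n<\varphi_n\le\varphi$. For large $n$, Corollary 2 gives a solution $u_n$ with boundary $\varphi_n$ and datum $f_1$. Lemma 6 gives $u_n\le v$.

On $E_1$, the path started from $(t_0,x_0-1/n)$ stays below $\varphi_n$. Hence
$$v(t_0,x_0-1/n)\ge\mathbb E\big[f_1(x_0-1/n+B_{L(t_0)});E_1\big].$$
The left side tends to $v(z_0)=0$. This contradicts (16).

**(c)** As in [Na], note that $\overline X(r)=\max_{s\le L(r)}B_s$ is the inverse of a subordinator, namely $\sigma$ evaluated at the Brownian passage times. Its Laplace exponent is $\sqrt{2\Phi(\lambda)}=\sqrt2\,\lambda^\gamma$.

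Fristedt's law of the iterated logarithm (see [Be, Theorem III.11]) says that a subordinator $Y$ with exponent $\lambda^\gamma$ satisfies
$$\liminf_{a\downarrow0}\frac{Y_a}{a^{1/\gamma}(\log\log(1/a))^{-(1-\gamma)/\gamma}}=\gamma(1-\gamma)^{(1-\gamma)/\gamma}\quad\text{a.s.}$$
Our subordinator has the law of $(Y_{\sqrt2a})_{a\ge0}$. Inverting gives
$$\limsup_{r\downarrow0}\overline X(r)/\ell(r)=c_\alpha\quad\text{a.s.}$$

Suppose $\varphi(t_0-r)-\varphi(t_0)\le c\,\ell(r)$ for small $r$, where $0<c<c_\alpha$. Almost surely there are $r_n\downarrow0$ and $s_n\in(0,L(r_n))$ with $B_{s_n}>c\,\ell(r_n)$. Since $\sigma_{s_n}<r_n$ and $\ell$ increases near $0$, we get $B_{s_n}>c\,\ell(\sigma_{s_n})$. So $t_0$ is regular.

Suppose instead that $\varphi(t_0-r)-\varphi(t_0)\ge c\,\ell(r)$ for small $r$, where $c>c_\alpha$. Almost surely $B_s\le\overline X(\sigma_s)<c\,\ell(\sigma_s)$ for all small $s>0$. So $t_0$ is not regular. ∎

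## 6. Proof of Theorem 4

In this section only, extend $p$, $q$ and $k$ by zero to $t<0$. Write $*_t$ for convolution in time.

At an independent exponential time of rate $\lambda$, the variable $L$ is exponential of rate $\Phi(\lambda)$. Therefore
$$\iint e^{-\lambda t+i\xi x}p(t,x)\,dx\,dt=\frac{\Phi(\lambda)/\lambda}{\Phi(\lambda)+\xi^2/2}.$$
Since $\Phi(\lambda)/\lambda$ is the Laplace transform of $k$, this says that
$$\partial_t(k*_tp)-\tfrac12\partial_x^2p=k(t)\,\delta_0(x)\quad\text{in }\mathcal D'(\mathbb R^2).$$

Let $\pi$ be the image of the finite measure $\mu$ under $w\mapsto(w,\varphi(w))$. By (5), $q$ is the space-time convolution of $p$ with $\delta_0\otimes f-\pi$. Hence
$$\partial_t(k*_tq)-\tfrac12\partial_x^2q=k(t)f(x)-k*_t\pi .$$
Since $\partial_t^\Phi q=\partial_t(k*_tq)-k(t)f(x)$, this is (6).

Now let $\varphi$ be strictly increasing on $[0,t_1]$ with $0<t_1<T$, and let $f\ge0$, $f\not\equiv0$. For $y<\varphi(0)$ and $t>0$,
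$$\mathbb P(0<\mathcal T_y\le t)\ge\mathbb P\big(y+B_{L(t)}>\varphi(t)\big)>0 .$$
So $\mu\ge0$ and $\mu(0,t_1)>0$. For $0<w<t_1$ and small $r>0$, we have $k(r)>0$ and $(w+r,\varphi(w))\in\Omega$. Thus the right side of (6) is a nonzero negative measure inside $\Omega$.

By Corollary 2 and Lemma 7, the only classical solution of (P) satisfies the equation in $\mathcal D'(\Omega)$. So it is not $q$. ∎

**Remark.** The defect is visible in [APT] itself. Their Propositions 4.17 and 4.18, combined with the pointwise equation for $p$, leave the term
$$-k(t-w)\,\mu'(w)/\varphi'(w),\qquad w=\varphi^{-1}(x),$$
where $\mu'$ is the density of $\mu$. This agrees with (6). In the proof of their Theorem 5.2 the term is cancelled by a Dirac mass. But that mass is inserted into an identity in which $\partial_x^2p$ is the pointwise derivative, which has no singular part.

For constant $\varphi$ the defect lies on the boundary and does no harm. A related extra term occurs in Stefan models derived from a memory flux; see [KR].

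## 7. Proof of Theorem 5

**Step 1: a priori bounds.** Let $\varphi$ be continuous and nondecreasing with $\varphi(0)=b$. Let $u$ be the solution from Corollary 2.

For $t<t_1$, compare $u$ with $M(\varphi(t_1)-x)^+$ using Lemma 6. Letting $t_1\downarrow t$ gives
$$0\le u(t,x)\le M(\varphi(t)-x)^+ .$$
For $h>0$, the function $u(t,x)-u(t,x-h)$ is caloric in $\Omega$, and its absolute value is at most $Mh$ on $\Omega^c$. By Lemma 6, $u$ is $M$-Lipschitz in $x$.

In any solution of the Stefan problem, $u\ge0$ by Lemma 6, so $\varphi'\ge0$. The bound above then gives $\varphi'\le M$. Thus $\varphi'$ must belong to
$$\mathcal X=\{a\in C(0,\infty):0\le a\le M\}.$$
This space is complete for $\|a\|_\lambda=\sup_{t>0}e^{-\lambda t}|a(t)|$, for any $\lambda>0$.

**Step 2: straightening the boundary.** Given $a\in\mathcal X$, put $\varphi(t)=b+\int_0^{t^+}a$, and let $u$ solve (P). For $(t,y)\in\mathbb R^2$ define
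$$v(t,y)=u(t,\varphi(t)-y),\qquad d_r(t)=\varphi(t)-\varphi(t-r),$$
$$F(t,y)=\int\big[v(t-r,y-d_r(t))-v(t-r,y)\big]\nu(dr).$$
The function $v$ vanishes for $y\le0$, and equals $f_0(y):=f(b-y)$ for $t\le0$. The integrand in $F$ is bounded by $M^2(r\wedge t^+)$. So $F$ is continuous, bounded for bounded $t$, and zero for $t\le0$.

We claim that $\mathcal Lv=F$ in $\mathcal D'((0,\infty)^2)$. Define $v^\varepsilon$ and $F^\varepsilon$ by the same formulas, with the mollification $u_\varepsilon$ in place of $u$. Then $v^\varepsilon$ is Lipschitz in $t$ and smooth in $y$. Direct substitution gives
$$\mathcal Lv^\varepsilon(t,y)=(\mathcal Lu_\varepsilon)(t,\varphi(t)-y)+F^\varepsilon(t,y).$$
On a compact subset of the quadrant, the first term on the right vanishes for small $\varepsilon$. Each $u_\varepsilon$ is $M$-Lipschitz in $x$, so dominated convergence proves the claim.

Now apply Dynkin's formula to mollifications of $v$, up to the exit time $S_\delta$ of $(t,y)+Z$ from $(\delta,\infty)^2$. This time is at most $L(t)$, which is integrable by (12). Removing the mollification gives
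$$v(t,y)=\mathbb E\,v\big((t,y)+Z_{S_\delta}\big)+\mathbb E\int_0^{S_\delta}F(t-\sigma_s,y+B_s)\,ds .$$

As $\delta\downarrow0$, we have $S_\delta\uparrow L(t)\wedge T_0$, where $T_0$ is the first zero of $y+B$. The variable in the first expectation tends to $f_0(y+B_{L(t)})1_{\{T_0>L(t)\}}$. Writing $P_s^0$ for the Dirichlet heat semigroup on $(0,\infty)$, we obtain
$$v(t,y)=\mathbb E\,P^0_{L(t)}f_0(y)+\int_0^\infty\mathbb E\,P_s^0[F(t-\sigma_s,\cdot)](y)\,ds. \tag{17}$$

By odd reflection, the first bound in (8) holds for $P_s^0$, and $|\partial_yP_s^0f_0|\le M$. For $t\le T$, the $y$-derivative of the integrand in (17) is bounded by $Cs^{-1/2}\mathbb P(\sigma_s\le T)$. This is integrable by (12). Since $L(t)$ is continuous and positive for $t>0$, dominated convergence shows that $\partial_yv$ is continuous on $(0,\infty)\times[0,\infty)$.

Together with Step 1, this shows that
$$\Theta a(t):=\partial_yv(t,0+)=-\partial_x^-u(t,\varphi(t))$$
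defines a map $\Theta:\mathcal X\to\mathcal X$. Its fixed points correspond exactly to the solutions of the Stefan problem.

**Step 3: contraction.** Take $a_1,a_2\in\mathcal X$, with corresponding $v_i$, $d_r^i$ and $F_i$. Put
$$D=\|a_1-a_2\|_\lambda,\qquad N=\sup_{t>0}e^{-\lambda t}\operatorname{Lip}\big((v_1-v_2)(t,\cdot)\big)\le2M .$$
Note that $v_1=v_2$ for $t\le0$. We also have
$$0\le d_r^1(t)\le Mr,\qquad |d_r^1(t)-d_r^2(t)|\le De^{\lambda t}\,\frac{1-e^{-\lambda r}}\lambda .$$
The difference of the integrands of $F_1$ and $F_2$ is an increment of $v_1-v_2$ of length $d_r^1$, plus an increment of $v_2$ of length $|d_r^1-d_r^2|$. Using $re^{-\lambda r}\le(1-e^{-\lambda r})/\lambda$, we get
$$|F_1-F_2|(t,y)\le Me^{\lambda t}\int\Big(Nre^{-\lambda r}+D\,\frac{1-e^{-\lambda r}}\lambda\Big)\nu(dr)\le Me^{\lambda t}\,\frac{\Phi(\lambda)}\lambda\,(N+D).$$

The first term in (17) does not depend on $a$. Therefore
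$$N\le M\,\frac{\Phi(\lambda)}\lambda\,(N+D)\int_0^\infty s^{-1/2}e^{-s\Phi(\lambda)}ds=\frac{M\sqrt{\pi\Phi(\lambda)}}\lambda\,(N+D).$$
Since $\Phi(\lambda)=O(\lambda)$ as $\lambda\to\infty$, the coefficient is at most $1/3$ for large $\lambda$. Then
$$\|\Theta a_1-\Theta a_2\|_\lambda\le N\le\tfrac12\|a_1-a_2\|_\lambda .$$
Banach's fixed point theorem completes the proof. ∎
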